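# Optimal stability of harmonic barcodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu and Cox attached a space of harmonic cycles to each bar of a simplicial filtration, and proved a stability theorem for the terminal subspaces of generic bars. We prove stability in the same distance for arbitrary filtrations, for both the initial and the terminal subspaces. The constants are optimal in every positive dimension. For the initial subspaces of generic bars, the bound is smaller by a factor of the length of the filtration.

We then turn to real-valued functions. Terminal harmonic barcodes are 1-Lipschitz for every $\ell^q$ norm, in a metric that dominates the Wasserstein distance. Initial harmonic barcodes are not continuous in any Hausdorff topology. After averaging over a sliding window, both kinds of subspace are Lipschitz in every Schatten norm, with constants independent of the complex.

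## 1. Introduction

This paper is about how much the harmonic cycles attached to a barcode can move when the filtration is perturbed.

### 1.1. Background on harmonic persistent homology

Let $K$ be a finite simplicial complex, and give the real chain space $C_p(K)$ the inner product in which the simplices are orthonormal. Every homology class then contains exactly one cycle orthogonal to the boundaries, called its harmonic representative [6].

Let $\mathcal F$ be a filtration $K_0\subset\dots\subset K_N=K$. Basu and Cox [1] associate to a bar $(s,t)$ of multiplicity $\mu$ a $\mu$-dimensional space $\mathcal P^{s,t}(\mathcal F)$ of harmonic cycles of $K_s$. This is the *initial* subspace of the bar. They call a bar *generic* if it is simple and no other bar has the same birth time. To a finite generic bar they also associate a *terminal* subspace $\widehat{\mathcal P}^{s,t}(\mathcal F)$ of harmonic cycles of $K_{t-1}$. Definition 2.2 below extends the terminal subspace to all bars.

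### 1.2. Stability of harmonic barcodes

Let $\mathcal G$ be a second filtration $K'_0\subset\dots\subset K'_N=K$. Write $f(\sigma)$ and $g(\sigma)$ for the times at which $\sigma$ enters $\mathcal F$ and $\mathcal G$, and $K^{[k]}$ for the set of $k$-simplices. With $d$ the Grassmann distance, put
$$
D_k=\sum_{\sigma\in K^{[k]}}|f(\sigma)-g(\sigma)|,\qquad
S=\sum_{s<t}d\big(\mathcal P^{s,t}(\mathcal F),\mathcal P^{s,t}(\mathcal G)\big)^2 .
$$
Define $\widehat S$ in the same way from the terminal subspaces. The stability theorem for harmonic barcodes in [1, §3.4] assumes that all bars are generic and sums over finite bars only. It gives
$$
\binom{N+1}{2}^{-1}\widehat S\le \frac{\pi^3}{2}\cdot\frac{D_p+D_{p+1}}{N}.\tag{1.1}
$$

This says nothing about initial subspaces or non-generic bars. Moreover, a generic barcode has at most $N$ finite bars, so the sum in (1.1) is always at most $\pi^2N/2$. That is already less than (1.1) allows when a single simplex moves by one step.

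#### 1.2.1. Our results

Suppose that in each filtration at most $m$ distinct bars share a birth time, and at most $m'$ distinct finite bars share a death time. Multiplicities are unrestricted, and the sums now include infinite bars. We prove (Theorem 3.1)
$$
S\le\frac{\pi^2}{4}\Big(\min(2m,N+1)\,D_p+2D_{p+1}\Big),
$$
$$
\widehat S\le\frac{\pi^2}{4}\Big(\min(m+1,N+1)\,D_p+\min(m'+1,N)\,D_{p+1}\Big).
$$
All four coefficients are optimal for all $p\ge1$, $N\ge2$, $m$ and $m'$ (Theorem 3.4).

In particular, (1.1) holds for every pair of filtrations and both kinds of subspace, with the optimal constant $\pi^2/2$ in place of $\pi^3/2$. For generic bars, $S\le\frac{\pi^2}{2}(D_p+D_{p+1})$, with no dependence on $N$.

These sums compare bars with identical endpoints. For real-valued $f$ and $g$ one would like an analogue of the bottleneck and Wasserstein stability theorems. Here the two kinds of subspace behave differently.

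* Terminal harmonic barcodes carry a metric $\operatorname{dist}_q$ with $\operatorname{Wass}_q\le\operatorname{dist}_q\le\|f-g\|_q$, for $1\le q\le\infty$ (Theorem 4.4).
* No metric on initial harmonic barcodes makes them depend continuously on $f$. However, the angles between initial subspaces define a transport plan under which birth times are stable (Theorem 4.5).
* Projections onto harmonic subspaces of either kind, averaged over a window sliding a distance $\delta$, change by at most $2^{1+1/q}\|f-g\|_q/\delta$ in the Schatten $q$-norm (Theorem 4.6).

We also find the optimal constant in the stability theorem of [1] for harmonic persistent homology subspaces (Theorem 4.1).

### 1.3. Example

**Example 1.1.** Let $K$ consist of two $(p+1)$-simplices $\tau_1,\tau_2$ with a common $p$-face $\sigma$. Let $z_i=\pm\partial\tau_i$, with the sign chosen so that $\sigma$ has coefficient $1$. For $0\le\varepsilon<1$ define $f_\varepsilon$ as follows:

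* $f_\varepsilon(\tau_1)=1$, $f_\varepsilon(\tau_2)=2$ and $f_\varepsilon(\sigma)=\varepsilon$;
* every other $k$-simplex has value $k-p$.

Define $g_\varepsilon$ by exchanging the values of $\tau_1$ and $\tau_2$.

Let $V=Z_p(K)$, and let $Z_0$ be the hyperplane of cycles avoiding $\sigma$. For $\varepsilon>0$ the two functions have the same bars and the same initial subspaces:

* $(\varepsilon,1)$, with $V\cap Z_0^\perp$;
* $(0,2)$, with $\langle z_1-z_2\rangle$;
* if $p=0$, also $(0,\infty)$, with $Z_0\cap\langle z_1-z_2\rangle^\perp$.

At $\varepsilon=0$, the bar $(0,1)$ has initial subspace $\langle z_1\rangle$ for $f_0$ and $\langle z_2\rangle$ for $g_0$.

The terminal subspace of the bar dying at time $1$ equals its initial subspace in all these cases, so it also jumps at $\varepsilon=0$. Thus, for neither kind of subspace can one match bars so that both the endpoints and the angles are controlled by $\|f-g\|_\infty$.

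### 1.4. Prior and related work

The definitions, and the idea of bounding Grassmann distances by counting dimensions, are from [1].

The closest later work is by Gülen, Mémoli and Wan [8]. They attach different subspaces to bars by orthogonal Möbius inversion of the spaces $Z_s\cap B_t$. Their stability theorem needs no genericity, but it is for an edit distance and does not measure angles. Our general terminal subspace is their inversion applied to the orthogonal complements of the cycle and boundary spaces, and Proposition 4.2 is the corresponding inversion formula. Hou, Parsa and Wang [10] prove bottleneck stability for a different barcode, which records how long a chain stays harmonic. Instability of other data attached to bars was studied by Franc and Virk [7].

The inequality $\operatorname{Wass}_q\le\|f-g\|_q$ is due to Skraba and Turner [11]. We use their linear interpolation argument, which goes back to [5]. The metrics on flags that we use are those of Boucksom and Eriksson [4]. Averaging as a remedy for unstable outputs of persistence was proposed in [3]. The other theme of [1], essential simplices, is continued in [2] and is not treated here.

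Section 2 describes the harmonic subspaces in terms of cycles and boundaries. Section 3 proves the optimal bounds, and Section 4 treats real-valued functions.

## 2. Harmonic barcodes

### 2.1. Distances between subspaces

All subspaces lie in a finite-dimensional Euclidean space. For $U\subset W$ we write $W\ominus U=W\cap U^\perp$. The orthogonal projection onto $A$ is denoted $\Pi_A$. The Grassmann distance [12] is given by
$$
d(A,A')^2=\frac{\pi^2}{4}\,|\dim A-\dim A'|+\sum_i\theta_i^2,
$$
where the $\theta_i$ are the principal angles between $A$ and $A'$. Put
$$
\alpha(A,A')=\dim A-\dim(A\cap A'),\qquad \rho(A,A')=\max\big(\alpha(A,A'),\alpha(A',A)\big).
$$

**Lemma 2.1.**

1. Both $\alpha$ and $\rho$ satisfy the triangle inequality.
2. Both $\alpha(A_1+A_2,A_1'+A_2')$ and $\alpha(A_1\cap A_2,A_1'\cap A_2')$ are at most $\alpha(A_1,A_1')+\alpha(A_2,A_2')$.
3. $\alpha(W\ominus U,W'\ominus U')\le\alpha(W,W')+\alpha(U',U)$.
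4. $d(A,A')^2\le\frac{\pi^2}{4}\rho(A,A')$.

*Proof.* We have $\alpha(A,A')\le k$ if and only if $A\subset A'+E$ for some $E$ of dimension at most $k$. This gives (1), and (2) for sums. The identity $\alpha(A^\perp,A'^\perp)=\alpha(A',A)$ then gives (2) for intersections, and (3). Part (4), which is in [1, §2.3], holds because $\dim(A\cap A')$ principal angles vanish and the others are at most $\pi/2$. ∎

### 2.2. Initial and terminal harmonic subspaces

Fix $p\ge0$ and a filtration $K_0\subset\dots\subset K_N=K$ with $N\ge1$. Any set of simplices may enter at one step. Put
$$
V=Z_p(K),\quad Z_s=Z_p(K_s),\quad B_t=B_p(K_t),\quad Z_{-1}=B_{-1}=0,\quad B_{N+1}=V.
$$
The death time $N+1$ stands for $\infty$. A *position* is a pair $(s,t)$ with $0\le s<t\le N+1$. It lies in *row* $s$ and *column* $t$.

With $r(s,t)=\dim(Z_s\cap B_t)$, the multiplicity of the bar $(s,t)$ is
$$
\mu(s,t)=r(s,t)-r(s-1,t)-r(s,t-1)+r(s-1,t-1).\tag{2.1}
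$$

**Definition 2.2.** Let
$$
M^{s,t}=Z_{s-1}+(Z_s\cap B_t),\qquad U^{s,t}=Z_{s-1}+B_{t-1},\qquad W^{s,t}=U^{s,t}+(Z_s\cap B_t).
$$
The *initial* and *terminal* subspaces at $(s,t)$ are
$$
\mathcal P^{s,t}=M^{s,t}\ominus M^{s,t-1},\qquad \widehat{\mathcal P}^{s,t}=W^{s,t}\ominus U^{s,t}.
$$

**Proposition 2.3.** Both subspaces have dimension $\mu(s,t)$. They agree with the subspaces of [1] whenever the latter are defined.

*Proof.* The dimensions follow from
$$
\dim M^{s,t}=\dim Z_{s-1}+r(s,t)-r(s-1,t)\tag{2.2}
$$
and from $U^{s,t}\cap Z_s\cap B_t=(Z_{s-1}\cap B_t)+(Z_s\cap B_{t-1})$.

In [1], $\mathcal M^{s,t}$ is the space of cycles in $Z_s\ominus B_s$ whose class in $K_t$ comes from $K_{s-1}$. Hence
$$
\mathcal M^{s,t}=\big(Z_s\cap(Z_{s-1}+B_t)\big)\ominus B_s=M^{s,t}\ominus B_s .
$$
The initial subspace of [1] is $\mathcal M^{s,t}\ominus\mathcal M^{s,t-1}$, with $\mathcal M^{s,N+1}$ read as $Z_s\ominus B_s$. This equals $\mathcal P^{s,t}$.

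The harmonic persistent homology subspace of [1] is the projection of $Z_s\ominus B_s$ to $B_t^\perp$, that is,
$$
\mathcal H^{s,t}=(Z_s+B_t)\ominus B_t.\tag{2.3}
$$
The terminal subspace of a finite generic bar is defined there as $\mathcal H^{s,t-1}\ominus\mathcal H^{s-1,t-1}=(Z_s+B_{t-1})\ominus U^{s,t}$. Genericity gives $M^{s,t}=M^{s,N+1}=Z_s$, so $W^{s,t}=Z_s+B_{t-1}$. ∎

## 3. Stability of harmonic barcodes

### 3.1. Stability theorem

We keep the notation of §1.2. The sums $S$ and $\widehat S$ run over all positions.

**Theorem 3.1 (Stability of harmonic barcodes).** Let $m,m'\ge1$. Suppose that each of $\mathcal F,\mathcal G$ has bars in at most $m$ positions of each row, and in at most $m'$ positions of each column $t\le N$. Then
$$
S\le\frac{\pi^2}{4}\Big(\min(2m,N+1)\,D_p+2D_{p+1}\Big),\tag{3.1}
$$
$$
\widehat S\le\frac{\pi^2}{4}\Big(\min(m+1,N+1)\,D_p+\min(m'+1,N)\,D_{p+1}\Big).\tag{3.2}
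$$

Every coefficient is at most $N+1$, which gives the following.

**Corollary 3.2.** For any two filtrations,
$$
\binom{N+1}{2}^{-1}\max(S,\widehat S)\le\frac{\pi^2}{2}\cdot\frac{D_p+D_{p+1}}{N}.
$$

The proof of the theorem rests on a lemma about the smallest possible perturbations. A *move* delays one simplex from time $a$ to time $a+1\le N$, in such a way that the result is again a filtration.

* Moving a $p$-simplex either changes none of the $Z_s,B_t$, or replaces $Z_a$ by a hyperplane $Z_a'$. We call the second case a *$Z$-move*.
* Moving a $(p+1)$-simplex either changes none of them, or replaces $B_a$ by a hyperplane $B_a'$. We call the second case a *$B$-move*.

Other moves have no effect in dimension $p$. Fix one of the two kinds of subspace. A position is *changed* by a move if its subspace changes, and it is a *jump* if its multiplicity changes.

**Lemma 3.3.** The subspaces at a position before and after a move satisfy $\rho\le1$. A $Z$-move has at most one jump in each row, and a $B$-move has at most one jump in each column. The changed positions are restricted as follows.

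| | $Z$-move | $B$-move |
|---|---|---|
| initial | at most $N+1$, all in rows $a$ and $a+1$ | at most $2$ |
| terminal | at most $N+1$, all but at most one in row $a+1$ | at most $N$, all but at most one in column $a+1$ |

*Proof.* The space that shrinks occurs at most once in each of the expressions for $M^{s,t}$, $U^{s,t}$ and $W^{s,t}$. By Lemma 2.1(2), each of these is unchanged or shrinks to a hyperplane. If $U'\subset U$ and $W'\subset W$ have codimension at most one, then Lemma 2.1(3), applied in both directions, gives $\rho(W\ominus U,W'\ominus U')\le1$.

*$Z$-moves.* Only rows $a$ and $a+1$ involve $Z_a$. Let $c$ be least with $Z_a\cap B_c\not\subset Z_a'$. Then $c>a$, because $B_a\subset Z_a'$. The number $r(a,t)$ drops by one exactly when $t\ge c$. By (2.1), the only possible jumps are $(a,c)$ and $(a+1,c)$.

For $t<c$, the space $M^{a,t}$ is unchanged. For $t\ge c$ we have $Z_a=Z_a'+(Z_a\cap B_t)$, so $M^{a+1,t}$ is unchanged. Initial subspaces can therefore change only at $(a,t)$ with $t\ge c$ and at $(a+1,t)$ with $t\le c$. The number of these positions is
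$$
(N+2-c)+(c-a-1)\le N+1 .
$$

For terminal subspaces, $U^{a,t}$ is unchanged and $W^{a,t}$ can only shrink. So the only changed position in row $a$ is the jump $(a,c)$. Row $a+1$ has $N-a$ positions.

*$B$-moves.* Only columns $a$ and $a+1$ involve $B_a$. Let $c$ be least with $Z_c\cap B_a\not\subset B_a'$. Then $c\le a$, because $B_a\subset Z_a$. The number $r(s,a)$ drops by one exactly when $s\ge c$. So the only possible jumps are $(c,a)$ and $(c,a+1)$.

The spaces $M^{s,t}$ can only shrink, and by (2.2) only $M^{c,a}$ does. Initial subspaces therefore change only at $(c,a)$ and $(c,a+1)$.

For terminal subspaces, $U^{s,a}$ is unchanged and $W^{s,a}$ can only shrink, so a changed position in column $a$ must be $(c,a)$. For $s>c$ we have $Z_{s-1}+B_a=Z_{s-1}+B_a'$, so $(s,a+1)$ is unchanged. This leaves $c+1$ positions in column $a+1$, together with $(c,a)$ if $c<a$. The total is at most $a+1\le N$. ∎

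*Proof of Theorem 3.1.* We pass from $f$ to $h=\max(f,g)$ by moves. At each stage, we delay a simplex of largest dimension among those whose entry time is still below $h$. Its proper cofaces have reached their values under $h$, so this is allowed. We do the same for $g$ and reverse that sequence. The result joins $\mathcal F$ to $\mathcal G$ with at most $D_p$ $Z$-moves and at most $D_{p+1}$ $B$-moves.

The intermediate filtrations need not satisfy the hypotheses on $m$ and $m'$, so we count only part of the effect of each move. Let $T$ and $T'$ be the sets of positions of the bars of $\mathcal F$ and $\mathcal G$. Define the *charge* of a move to be the number of its changed positions in $T\cap T'$, plus the number of its jumps in $T\triangle T'$.

Let $\rho_x$ be the $\rho$-distance between the subspaces of $\mathcal F$ and $\mathcal G$ at the position $x$.

* If $x\in T\cap T'$, the triangle inequality bounds $\rho_x$ by the number of moves that change $x$.
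* If $x\in T\triangle T'$, one of the two subspaces is zero. Then $\rho_x$ is the difference of the multiplicities, which is at most the number of jumps at $x$.
* Otherwise $\rho_x=0$.

So $\sum_x\rho_x$ is at most the total charge.

We claim that any one row contributes at most $m$ to the charge of a $Z$-move. If $T$ and $T'$ agree in that row, this is clear. If they differ, then $T\cap T'$ has at most $m-1$ positions in the row, and the move has at most one jump there. In the same way, column $a+1$ contributes at most $m'$ to the charge of a $B$-move.

The charge is also at most the number of changed positions. By Lemma 3.3, a $Z$-move and a $B$-move therefore have charge at most

* $\min(2m,N+1)$ and $2$ respectively, for initial subspaces;
* $\min(m+1,N+1)$ and $\min(m'+1,N)$ respectively, for terminal subspaces.

Lemma 2.1(4) completes the proof. ∎

### 3.2. Optimality

**Theorem 3.4.** Let $p\ge1$, $N\ge2$ and $m,m'\ge1$. Each of the four coefficients in (3.1) and (3.2) is best possible, even when $\mathcal G$ differs from $\mathcal F$ by one move. The constant $\pi^2/2$ in Corollary 3.2 cannot be lowered, even for $\widehat S$ with all bars finite and generic.

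We first prove two lemmas.

**Lemma 3.5.** If $U\subset W$ and $v\notin W$, then
$$
d\big(W\ominus U,\ (W+\langle v\rangle)\ominus(U+\langle v\rangle)\big)=\arccos\frac{\operatorname{dist}(v,W)}{\operatorname{dist}(v,U)}.
$$

*Proof.* Let $v_U$ and $v_W$ be the components of $v$ orthogonal to $U$ and $W$. The two subspaces are hyperplanes in $(W+\langle v\rangle)\ominus U$, with normals $v_W$ and $v_U$. The inner product of these normals is $\|v_W\|^2$. ∎

A *page* on a $p$-simplex is a $(p+1)$-simplex spanned by that simplex and a new vertex. Attaching pages does not change the homotopy type.

**Lemma 3.6.** Attach $\ell$ pages to each $p$-simplex of $\partial\Delta^{p+1}$. The squared distance from the fundamental cycle to the span of the boundaries of the pages is $(p+1)(p+2)/(p+1+\ell)$.

*Proof.* The $p+2$ facets can be treated separately. By convexity, it is optimal to give the suitably oriented pages on a facet equal coefficients $x$. Each facet then contributes
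$$
\min_x\big[(1-\ell x)^2+\ell(p+1)x^2\big]=\frac{p+1}{p+1+\ell}.\qquad∎
$$

*Proof of Theorem 3.4.* We give three families depending on an integer $L$, and let $L\to\infty$. Each filtration is constant after the last time mentioned.

**(a) The coefficient of $D_p$ in (3.1).** Choose $1\le k,l\le m$ with $k+l=\min(2m,N+1)$. Let $K_1$ be a wedge of $k+l-1$ copies of $\partial\Delta^{p+1}$. Denote their mutually orthogonal fundamental cycles by $y_0,\dots,y_{k-1},x_1,\dots,x_{l-1}$, and put $x_0=y_0$ and $y_k=0$.

Let $K_0$ be the union of the spheres $y_i$. Obtain $K_0'$ from $K_0$ by removing one $p$-simplex of the sphere $y_0$, and let $K_t'=K_t$ for $t\ge1$. Thus $D_p=1$ and $D_{p+1}=0$.

Define a basis $w_2,\dots,w_{k+l}$ of $Z_1$ by
$$
w_{j+1}=Lx_{j-1}-x_j\ \ (1\le j<l),\qquad w_{l+1}=y_0+L^{k-1}y_1,\qquad w_{l+1+j}=Ly_j-y_{j+1}\ \ (1\le j<k).
$$
At each time $t$ with $2\le t\le\min(k+l,N)$, attach a $(p+1)$-cell to $K_1$ along a map of $S^p$ representing $w_t$. Such a map exists by the Hurewicz theorem. A simplicial approximation and its mapping cylinder triangulate the cell without subdividing $K_1$.

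No bars are born after time $1$, and $Z_1\cap B_t=\langle w_2,\dots,w_t\rangle$ for $1\le t\le k+l$. The bars of $\mathcal F$ are $(1,t)$ for $2\le t\le l$ and $(0,t)$ for $l<t\le k+l$. Those of $\mathcal G$ are the same, except that $(1,l+1)$ replaces $(0,l+1)$. The hypotheses on $m$ and $m'$ therefore hold, and these two positions contribute $\pi^2/4$ each. We show that at each common position the two lines become orthogonal.

In row $1$, for $0\le j<l$,
$$
M^{1,j+1}(\mathcal F)=Z_0+\langle x_1,\dots,x_j\rangle,\qquad M^{1,j+1}(\mathcal G)\to Z_0'+\langle x_0,\dots,x_{j-1}\rangle .
$$
So for $1\le j<l$, the lines at $(1,j+1)$ tend to $\langle x_j\rangle$ and $\langle x_{j-1}\rangle$.

In row $0$, for $0\le j<k$,
$$
M^{0,l+1+j}(\mathcal F)=\langle y_0+L^{k-i}y_i:1\le i\le j+1\rangle,
$$
$$
M^{0,l+1+j}(\mathcal G)=\langle w_{l+2},\dots,w_{l+1+j}\rangle\to\langle y_1,\dots,y_j\rangle .
$$
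The first space tends to $\langle y_1,\dots,y_{j+1}\rangle$ if $j<k-1$, and equals $Z_0$ if $j=k-1$. So for $1\le j<k$, the line of $\mathcal F$ at $(0,l+1+j)$ tends to $\langle y_{j+1}\rangle$, or to $\langle y_0\rangle$ if $j=k-1$. The line of $\mathcal G$ tends to $\langle y_j\rangle$.

Altogether, $S\to(k+l)\pi^2/4$.

**(b) The coefficient of $D_p$ in (3.2).** Let $n=\min(m,N)$. Let $K_0=\partial\Delta^{p+1}$, with fundamental cycle $v$, and obtain $K_0'$ by removing one $p$-simplex. Put $\ell_1=0$ and $\ell_t=L^t$ for $t\ge2$.

Let $K$ be $K_0$ with $\ell_n$ pages on each $p$-simplex. For $1\le t\le n$, let $K_t=K_t'$ consist of the $p$-skeleton of $K$ and the first $\ell_t$ pages on each $p$-simplex of $K_0$. Again $D_p=1$ and $D_{p+1}=0$.

Both filtrations have bars at $(1,t)$ for $2\le t\le n$. The one remaining bar is simple. It is $(0,\infty)$ for $\mathcal F$ and $(1,\infty)$ for $\mathcal G$. At $(1,t)$ the terminal subspaces are
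$$
(B_t+\langle v\rangle)\ominus(B_{t-1}+\langle v\rangle)\quad\text{and}\quad B_t\ominus B_{t-1}.
$$
By Lemmas 3.5 and 3.6, their distance tends to $\pi/2$. Hence $\widehat S\to(n+1)\pi^2/4$.

**(c) The coefficients of $D_{p+1}$.** Define $n\ge0$ by $n+2=\min(m'+1,N)$. Take an oriented triangulated $(p+1)$-sphere $\Sigma$ with pairwise disjoint $(p+1)$-simplices $\tau,\tau_0,\dots,\tau_n$. Let $Y$ be $\Sigma$ with the interiors of these simplices removed. The cycles $e_i=\partial\tau_i$ give a basis of $H_p(Y)$, and $v=\partial\tau$ is homologous in $Y$ to $-\sum_i e_i$.

Form $Y_L$ by attaching $L^{i+1}$ pages to each $p$-face of $\tau_i$, for every $i$. Put
$$
K_s=K_s'=\partial\tau_0\cup\dots\cup\partial\tau_s\quad(s\le n),
$$
$$
K_{n+1}=Y_L,\qquad K'_{n+1}=Y_L\cup\{\tau\},\qquad K_{n+2}=K'_{n+2}=Y_L\cup\Sigma .
$$
Then $D_p=0$ and $D_{p+1}=1$.

The bars of $\mathcal F$ are $(s,n+2)$ for $0\le s\le n$. In $\mathcal G$, the bar $(n,n+2)$ is replaced by $(n,n+1)$. All bars are finite and generic. These two positions contribute $\pi^2/2$ to each of $S$ and $\widehat S$, which settles the coefficient $2$ in (3.1).

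Put $E_s=Z_s+B_p(Y_L)$. For $0\le s<n$, the terminal subspaces at $(s,n+2)$ are
$$
E_s\ominus E_{s-1}\quad\text{and}\quad(E_s+\langle v\rangle)\ominus(E_{s-1}+\langle v\rangle).
$$
We claim that
$$
\operatorname{dist}(v,E_s)^2\asymp L^{-(s+2)}\qquad(-1\le s<n),\tag{3.3}
$$
with constants independent of $L$. The upper bound follows from Lemma 3.6, because $v\equiv-\sum_{i>s}e_i$ modulo $E_s$.

For the lower bound, fix a $p$-cocycle $\omega$ on $Y$ with $\omega(e_{s+1})=1$ and $\omega(e_i)=0$ for $i\ne s+1$. For $i\neq s+1$, its restriction to $\partial\tau_i$ is a coboundary. These spheres are disjoint, so after subtracting a coboundary we may assume that $\omega$ vanishes on all their simplices.

Extend $\omega$ to a cocycle on $Y_L$ as follows. For each page on a simplex $\sigma$, give one new $p$-face the value $\pm\omega(\sigma)$ and the others the value $0$. Viewed as a chain, $\omega$ is orthogonal to $E_s$, and it satisfies $\langle\omega,v\rangle=-1$ and $\|\omega\|^2=O(L^{s+2})$. This proves (3.3).

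By Lemma 3.5, each of the $n$ distances tends to $\pi/2$. Hence $\widehat S\to(n+2)\pi^2/4$.

Finally, take $n=N-2$. The left side of Corollary 3.2, formed with $\widehat S$, then tends to $N/(N+1)$ times the right side. Letting $N\to\infty$ proves the last assertion. ∎

## 4. Harmonic barcodes of filtrations induced by functions

As in [1], a function $f:K\to\mathbb R$ is *admissible* if $f(\sigma)<f(\tau)$ whenever $\sigma$ is a proper face of $\tau$. In this section $f$ and $g$ are admissible, and $\|f-g\|_q$ is the $\ell^q$ norm of $f-g$ on $K^{[p]}\cup K^{[p+1]}$.

Write $Z^f_u$ and $B^f_u$ for the $p$-cycles and $p$-boundaries of the subcomplex $\{f\le u\}$, and put $B^f_\infty=V$. The distinct values of $f$ index a finite filtration. Labelling its bars by these values gives the initial and terminal harmonic barcodes
$$
\mathcal B(f)=\{(s,t,\mathcal P^{s,t})\},\qquad \widehat{\mathcal B}(f)=\{(s,t,\widehat{\mathcal P}^{s,t})\},
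$$
where $(s,t)$ runs over the bars.

We will use the inequalities
$$
\begin{aligned}
\alpha(Z^f_u,Z^g_v)&\le\#\{\sigma\in K^{[p]}:f(\sigma)\le u,\ g(\sigma)>v\},\\
\alpha(B^f_u,B^g_v)&\le\#\{\tau\in K^{[p+1]}:f(\tau)\le u,\ g(\tau)>v\}.
\end{aligned}\tag{4.1}
$$
The first holds because a cycle in $Z^f_u$ that avoids the listed simplices lies in $Z^g_v$. The second holds because $B^f_u$ lies in the span of $B^g_v$ and the boundaries of the listed simplices.

### 4.1. Stability of harmonic persistent homology subspaces

For $\ell=1$, the next inequality is proved in [1, §3.3] with constant $\pi$.

**Theorem 4.1.** If $f$ and $g$ take values in $[0,1]$ and $0<\ell\le2$, then
$$
\int_0^1\!\!\int_0^t d\big(\mathcal H^{s,t}(f),\mathcal H^{s,t}(g)\big)^\ell\,ds\,dt\le\Big(\frac\pi2\Big)^\ell\|f-g\|_1 .
$$
The constant is optimal for $p\geq 1$.

*Proof.* Let $n_k(u)$ count the $k$-simplices lying in exactly one of $\{f\le u\}$ and $\{g\le u\}$. By (2.3), Lemma 2.1 and (4.1),
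$$
\alpha\big(\mathcal H^{s,t}(f),\mathcal H^{s,t}(g)\big)\le\alpha(Z^f_s,Z^g_s)+\alpha(B^f_t,B^g_t)+\alpha(B^g_t,B^f_t)\le n_p(s)+n_{p+1}(t).
$$
By symmetry, the same bound holds for $\rho$. Since $\rho$ is an integer, $d^\ell\le(\pi/2)^\ell\rho$. Now integrate, using $\int n_k=\sum_{\sigma\in K^{[k]}}|f(\sigma)-g(\sigma)|$.

For optimality, take $K=\partial\Delta^{p+1}$, delay its last simplex from $\varepsilon$ to $2\varepsilon$, and let $\varepsilon\to0$. ∎

### 4.2. Stability of terminal harmonic barcodes

**Proposition 4.2.** The space $V\ominus(Z^f_u+B^f_v)$ is the direct sum of the terminal subspaces of the bars $(s,t)$ with $s>u$ and $t>v$. In particular, $\widehat{\mathcal B}(f)$ and the pair of families $(Z^f,B^f)$ determine each other.

*Proof.* We use the integer indices of §2.2. Define $\widehat{\mathcal P}^{s,t}$ by the same formula for all $0\le s\le N$ and $0\le t\le N+1$. Its dimension is still given by (2.1). Admissibility gives $B_s\subset Z_{s-1}$, so this dimension is zero when $t\le s$.

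Put $Y_{s,t}=V\ominus(Z_s+B_t)$. By the modular law, $W^{s,t}=(Z_s+B_{t-1})\cap(Z_{s-1}+B_t)$. Therefore
$$
Y_{s-1,t-1}=\widehat{\mathcal P}^{s,t}\oplus\big(Y_{s,t-1}+Y_{s-1,t}\big).
$$
Since $Y_{N,t}=Y_{s,N+1}=0$, descending induction gives $Y_{s,t}=\sum_{s'>s,\,t'>t}\widehat{\mathcal P}^{s',t'}$. The sum is direct, because $Y_{-1,-1}=V$ and the multiplicities add up to $\dim V$. Taking $t=-1$ recovers $Z_s$, and taking $s=-1$ recovers $B_t$. ∎

A *real flag* in a space $E$ is an increasing, right-continuous family of subspaces $(X_u)_{u\in\mathbb R}$ which is $0$ for small $u$ and $E$ for large $u$. Thus $Z^f$ is a real flag in $V$, and $B^f$ is a real flag in $B_p(K)$.

By the Bruhat decomposition, any two real flags $X,X'$ have a common adapted basis $(e_i)$. This means that, for suitable real numbers $x_i$ and $x_i'$,
$$
X_u=\langle e_i:x_i\le u\rangle,\qquad X_u'=\langle e_i:x_i'\le u\rangle .
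$$
Then $\alpha(X_u,X_v')=\#\{i:x_i\le u,\ x_i'>v\}$. So the vector $\lambda(X,X')=(x_i'-x_i)_i$ is well defined up to order, and for every real $c$,
$$
\Phi_{X,X'}(c):=\int_{\mathbb R}\alpha(X_u,X'_{u+c})\,du=\sum_i(\lambda_i-c)_+ .\tag{4.2}
$$
For $1\le q\le\infty$, the function $\|\lambda(X,X')\|_q$ is a metric on the real flags in $E$. This is [4, Theorem 3.1] for a trivially valued field.

**Definition 4.3.** The distance $\operatorname{dist}_q(\widehat{\mathcal B}(f),\widehat{\mathcal B}(g))$ is the $\ell^q$ norm of the concatenation of $\lambda(Z^f,Z^g)$ and $\lambda(B^f,B^g)$.

By Proposition 4.2, this is a metric on terminal harmonic barcodes. It can be computed from the bars and their subspaces alone.

Let $\operatorname{Wass}_q(f,g)$ be the Wasserstein distance between the $p$-dimensional persistence diagrams. It is the least $\ell^q$ norm of the vector of coordinate differences of a matching, where points may be matched to the diagonal and $\infty-\infty=0$. For $q=\infty$ it is the bottleneck distance.

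**Theorem 4.4.** For $1\le q\le\infty$,
$$
\operatorname{Wass}_q(f,g)\le\operatorname{dist}_q\big(\widehat{\mathcal B}(f),\widehat{\mathcal B}(g)\big)\le\|f-g\|_q .
$$

Here and below, we pass from positive parts to powers by the identities
$$
|y|=y_++(-y)_+,\qquad |y|^q=q(q-1)\int_0^\infty\big[(y-c)_++(-y-c)_+\big]c^{q-2}\,dc\quad(1<q<\infty).\tag{4.3}
$$
Inequalities between nonnegative combinations of terms $(\pm y-c)_+$, valid for both signs and all $c\ge0$, thus give the same inequalities for $|y|^q$. The case $q=\infty$ follows by taking a limit.

*Proof of Theorem 4.4.* Integrating (4.1) gives
$$
\Phi_{Z^f,Z^g}(c)\le\sum_{\sigma\in K^{[p]}}\big(g(\sigma)-f(\sigma)-c\big)_+ .\tag{4.4}
$$
The same holds for boundaries with $K^{[p+1]}$, and with $f$ and $g$ exchanged. The second inequality follows from (4.2) and (4.3).

For the first inequality, let $Z$ be any real flag in $V$ and $B$ any real flag in $B_p(K)$, extended by $B_\infty=V$. The pairs of entry times of a basis adapted to both form a multiset in $\mathbb R\times(\mathbb R\cup\{\infty\})$. This multiset depends only on the numbers $\dim(Z_s\cap B_t)$. For $(Z^f,B^f)$ it is the persistence diagram of $f$, by (2.1).

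Choose a basis adapted to $Z^f$ and $Z^g$, and another adapted to $B^f$ and $B^g$. Interpolate the entry times of these bases linearly. This gives functions $x_i(\theta)$ and $y_j(\theta)$, and flags $Z^\theta$ and $B^\theta$, for $0\le\theta\le1$.

Cut $[0,1]$ into finitely many closed intervals, on each of which the $x_i(\theta)$ and the $y_j(\theta)$ can be listed in fixed nondecreasing orders. On one such interval, these orders define complete flags refining $Z^\theta$ and $B^\theta$, and we take a basis adapted to both complete flags. Throughout the interval, the multiset of $(Z^\theta,B^\theta)$ then consists of

* the points $(x_{\iota(j)}(\theta),y_j(\theta))$, for a fixed injection $\iota$;
* the points $(x_i(\theta),\infty)$, for the remaining indices $i$.

The multisets at the two ends of an interval of length $h$ are therefore in bijection at cost $h\cdot\operatorname{dist}_q$. Composing these bijections and applying Minkowski's inequality finishes the proof. ∎

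Both inequalities are equalities when $K=\Delta^{p+1}$ with $p\ge1$, and $g$ is a small change in the value of the top simplex.

### 4.3. Initial harmonic barcodes

For bars $b=(s,t)$ of $f$ and $b'=(s',t')$ of $g$, put
$$
\gamma(b,b')=\operatorname{tr}\big(\Pi_{\mathcal P^{s,t}(f)}\,\Pi_{\mathcal P^{s',t'}(g)}\big).
$$
This is the sum of the squared cosines of the principal angles between the two initial subspaces.

**Theorem 4.5.**

1. For every $p\ge0$ there is a complex $K$ such that no Hausdorff topology on initial harmonic barcodes makes $f\mapsto\mathcal B(f)$ continuous.
2. For every $K$, the marginals of $\gamma$ are the multiplicities of the bars of $f$ and of $g$. For $1\le q<\infty$,
$$
\sum_{b,b'}\gamma(b,b')\,|s-s'|^q\le\sum_{\sigma\in K^{[p]}}|f(\sigma)-g(\sigma)|^q .
$$
In particular, initial subspaces of bars whose birth times differ by more than $\|f-g\|_\infty$ are orthogonal.

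*Proof.* (1) In Example 1.1, $\mathcal B(f_\varepsilon)=\mathcal B(g_\varepsilon)$ is the same barcode for each $0<\varepsilon<1$, while $\mathcal B(f_0)\ne\mathcal B(g_0)$. Continuity would give this one family two different limits.

(2) In integer indices, admissibility gives $M^{s,s}=Z_{s-1}$, and we always have $M^{s,N+1}=Z_s$. So $Z^f_u$ is the orthogonal sum of the initial subspaces of the bars born by time $u$. In particular, the initial subspaces decompose $V$ orthogonally, which gives the marginals. It also follows that, with $I$ the identity of $V$,
$$
\sum_{b,b'}\gamma(b,b')(s'-s-c)_+=\int_{\mathbb R}\operatorname{tr}\big(\Pi_{Z^f_u}(I-\Pi_{Z^g_{u+c}})\big)\,du\le\Phi_{Z^f,Z^g}(c).
$$
Here we used $\operatorname{tr}(\Pi_A(I-\Pi_{A'}))\le\alpha(A,A')$. To see this, compute the trace in an orthonormal basis of $A$ extending one of $A\cap A'$. Now apply (4.4), symmetry and (4.3). The last assertion follows by letting $q\to\infty$. ∎

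### 4.4. Stability of averaged harmonic subspaces

A *window* is a rectangle $R=(s_1,s_2]\times(t_1,t_2]$ with $s_1<s_2\le t_1<t_2\le\infty$. Omitting the superscript $f$ on the right, put
$$
\mathcal P^R(f)=\big(Z_{s_1}+(Z_{s_2}\cap B_{t_2})\big)\ominus\big(Z_{s_1}+(Z_{s_2}\cap B_{t_1})\big),
$$
$$
\widehat{\mathcal P}^R(f)=\big(Z_{s_1}+B_{t_1}+(Z_{s_2}\cap B_{t_2})\big)\ominus\big(Z_{s_1}+B_{t_1}\big).
$$
These are the subspaces of Definition 2.2 for the filtration sampled at the endpoints of $R$. Their dimension is the number of bars in $R$, counted with multiplicity. When $R$ is a small enough neighbourhood of a bar, they are the initial and terminal subspaces of that bar.

For $\delta>0$ define
$$
Q(f)=\frac1\delta\int_0^\delta\Pi_{\mathcal P^{R+(u,u)}(f)}\,du ,
$$
and define $\widehat Q(f)$ in the same way from the terminal subspaces. Let $\|\cdot\|_{S^q}$ be the Schatten norm, that is, the $\ell^q$ norm of the singular values.

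**Theorem 4.6.** For every window $R$, every $\delta>0$ and $1\le q\le\infty$,
$$
\|Q(f)-Q(g)\|_{S^q}\le\frac{2^{1+1/q}}{\delta}\operatorname{dist}_q\big(\widehat{\mathcal B}(f),\widehat{\mathcal B}(g)\big)\le\frac{2^{1+1/q}}{\delta}\|f-g\|_q .
$$
The same holds for $\widehat Q$. For $q=\infty$ the constant $2$ is optimal.

The $\ell^q$ norm of the diagonal of a matrix is at most its Schatten norm. So the theorem also applies to the averaged squares of the harmonic weights of simplices used in [9]. We need one more lemma.

**Lemma 4.7.** For real flags $X,X'$ in a Euclidean space, the operator $A=\int_0^\delta(\Pi_{X_u}-\Pi_{X'_u})\,du$ satisfies $\|A\|_{S^q}\le\|\lambda(X,X')\|_q$.

*Proof.* Let $c\ge0$ and $\delta_c=(\delta-c)_+$. Projections lie between $0$ and $I$ in the positive semidefinite order. Therefore
$$
A-cI\preceq\int_0^{\delta_c}\big(\Pi_{X_u}-\Pi_{X'_{u+c}}\big)\,du\preceq\int_0^{\delta_c}\Pi_{X_u\ominus(X_u\cap X'_{u+c})}\,du .
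$$
The operator on the right is positive semidefinite, and its trace is at most $\Phi_{X,X'}(c)$.

Let $a_j$ be the eigenvalues of $A$. Compress both sides to the span of the eigenvectors with $a_j>c$ and take traces. This gives
$$
\sum_j(a_j-c)_+\le\Phi_{X,X'}(c)=\sum_i(\lambda_i-c)_+ .
$$
Exchanging $X$ and $X'$ gives the same inequality for $-a_j$ and $-\lambda_i$. Now apply (4.3). ∎

*Proof of Theorem 4.6.* Each of the four spaces in the definitions of $\mathcal P^{R+(u,u)}(f)$ and $\widehat{\mathcal P}^{R+(u,u)}(f)$ is a real flag $X^f$ in $V$ as a function of $u$. Each is built by sums and intersections from at most two translates of $Z^f$ and at most two translates of $B^f$, and possibly the constant space $V$. Lemma 2.1(2) therefore gives
$$
\Phi_{X^f,X^g}\le2\Phi_{Z^f,Z^g}+2\Phi_{B^f,B^g},
$$
and the same with $f$ and $g$ exchanged. By (4.2) and (4.3), $\|\lambda(X^f,X^g)\|_q\le2^{1/q}\operatorname{dist}_q$.

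Since $\Pi_{W\ominus U}=\Pi_W-\Pi_U$, two applications of Lemma 4.7 prove the first inequality, for both $Q$ and $\widehat Q$. The second is Theorem 4.4.

For optimality, take $K=\Delta^{p+1}$ with $p\ge1$, so that $V$ is a line. Let $R=(-3,-1]\times(7,9]$ and $\delta=4$. Let the single bar be $(0,10)$ for $f$ and $(\varepsilon,10-\varepsilon)$ for $g$, with $\|f-g\|_\infty=\varepsilon<1$. These bars lie in $R+(u,u)$ for sets of $u$ of length $2$ and $2-2\varepsilon$ respectively. Hence $\|Q(f)-Q(g)\|_{S^\infty}=2\varepsilon/\delta$, and likewise for $\widehat Q$. ∎

We do not claim that the constant in Theorem 4.6 is optimal for $q<\infty$, or that all four coefficients in Theorem 3.1 are optimal for $p=0$.
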